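\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\mom}[2]{\big\|\,#1\,\big\|_{L^{#2}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\title{\bf Sub-Gaussian Matrices on Sets:\\ $\ell_p$ Norms and the Sharp Euclidean Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a random matrix with independent, mean zero, isotropic rows of sub-Gaussian norm at most $K$, and let $B$ be a fixed matrix. Jeong, Li, Plan and Y{\i}lmaz bounded the deviation of $\|BAx\|_2$ on a set by $K\sqrt{\log K}\,\|B\|$ times the Gaussian complexity of the set.

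We strengthen their theorem in two ways under the same assumptions. First, we prove a dimension-free bound of this type for $\|BAx\|_p$, for every $B$ and every $2\le p<\infty$. This range is exact: for $1\le p<2$ and for $p=\infty$ the bound fails by a power of the dimension. Second, for $p=2$ we replace $K\sqrt{\log K}\,\|B\|$ by a smaller quantity that is of optimal order for each individual $B$. It is linear in $K$ when the columns of $B$ are short. We also show that the matrix deviation inequality for general norms fails for matrices of independent signs, which answers a question of Vershynin in the negative. The main new tool is a concentration inequality of Hanson-Wright type for $\ell_p$ sums.
\end{abstract}

\section{Introduction}
Many guarantees in dimension reduction, signal recovery and convex geometry come from one kind of estimate: the norm of the image of $x$ under a random linear map stays close to its typical value, simultaneously for all $x$ in a given set. For Gaussian maps such an estimate holds for every norm on the target space. For sub-Gaussian maps it has been available only for a few norms. This paper determines the $p$ for which it holds for all norms of the form $y\mapsto\|By\|_p$, that is, for all finite-dimensional subspaces of the spaces $\ell_p^l$.

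We first fix the terminology. The sub-Gaussian norm of a random variable is $\|X\|_{\psi_2}=\inf\{t>0:\E e^{X^2/t^2}\le2\}$. A random matrix $A\in\R^{m\times n}$ is called isotropic and sub-Gaussian with parameter $K$ if its rows $A_i$ are independent and
\[
\E\inp{A_i}{x}^2=1,\qquad \|\inp{A_i}{x}\|_{\psi_2}\le K\qquad\text{for all }i\text{ and all }x\in\S^{n-1}.
\]
Jensen's inequality forces $K\ge1/\sqrt{\log2}>6/5$. Throughout we write
\[
L:=K\sqrt{\log K},
\]
so that $K\le CL$. A bounded set $T\subset\R^n$ is measured by $w(T)=\E\sup_{x\in T}\inp{g}{x}$, where $g\sim\mathbf{Normal}(0,I_n)$, and by $\rad(T)=\sup_{x\in T}\|x\|_2$.

If $A$ is standard Gaussian and $f$ is a seminorm with $f\le b\|\cdot\|_2$, an argument of Schechtman \cite{Sch} gives
\begin{equation}\label{eq:general}
\E\sup_{x\in T}|f(Ax)-\E f(Ax)|\le Cb\,[w(T)+\rad(T)].
\end{equation}
Vershynin \cite[Theorem 11.1.5 and Remark 11.1.9]{Ver} asked whether this extends to sub-Gaussian matrices. Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} treated $f=\|\cdot\|_2$, with a factor $K^2$. Jeong, Li, Plan and Y{\i}lmaz \cite[Theorem 1.1]{JLPY} treated all Euclidean seminorms. Assuming that $\E A=0$ or that $B$ is diagonal, they proved
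\begin{equation}\label{eq:JLPY}
\E\sup_{x\in T}\big|\|BAx\|_2-\|B\|_F\|x\|_2\big|\le CL\,\|B\|\,[w(T)+\rad(T)]
\end{equation}
together with a tail bound, and they showed that $L$ cannot be improved when $B$ is a large identity matrix. Outside the Euclidean case, Sheu and Wang \cite{SW} proved \eqref{eq:general} for $f=\|\cdot\|_p$, $1\le p<\infty$, and i.i.d.\ entries, with a factor $C_pK^{p+2}$ when $p>2$. Abdalla and Vershynin \cite{AV} noted that for $p\ge 2$ this proof covers i.i.d.\ rows. It uses that $\|Ax\|_p^p$ is a sum of independent terms, which is no longer true after multiplication by $B$. Other recent work keeps the Euclidean norm and changes the model, to independent columns \cite{PV} or to heavier tails \cite{DHUW}.

To state our result, let $\|B\|_{2\to p}=\sup_{\|y\|_2=1}\|By\|_p$, let $b_1,\dots,b_m$ be the Euclidean norms of the columns of $B$, and set
\begin{align*}
\kappa_p&:=\max_i\sup_{x\in\S^{n-1}}\big(\E|\inp{A_i}{x}|^p\big)^{1/p},\\
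\lambda(B,K)&:=\inf\Big\{\lambda>0:\ \sum_{i=1}^m b_i^2\exp(L^2b_i^2/\lambda^2)\le2\|B\|_F^2+\lambda^2\Big\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$, let $B\in\R^{l\times m}$ be fixed, and let $A\in\R^{m\times n}$ be isotropic and sub-Gaussian with parameter $K$. Assume that $\E A=0$ or that $B$ is diagonal. Put $S(x):=(\E\|BAx\|_p^p)^{1/p}$ and
\[
M_2:=K\|B\|+\lambda(B,K),\qquad M_p:=\kappa_pL\,\|B\|_{2\to p}\quad(p>2).
\]
Then every bounded $T\subset\R^n$ satisfies
\[
\E\sup_{x\in T}\big|\|BAx\|_p-S(x)\big|\le C_pM_p\,[w(T)+\rad(T)].
\]
For each $u\ge0$ we also have, with probability at least $1-3e^{-u^2}$,
\[
\sup_{x\in T}\big|\|BAx\|_p-S(x)\big|\le C_pM_p\,[w(T)+u\cdot\rad(T)].
\]
The constant $C_p$ depends only on $p$. Both bounds remain true with $\E\|BAx\|_p$ in place of $S(x)$.
\end{theorem}

For $p=2$ we have $S(x)=\|B\|_F\|x\|_2$. The value $\lambda=L\max_ib_i/\sqrt{\log2}$ is admissible in the definition of $\lambda(B,K)$, so
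\begin{equation}\label{eq:M2}
M_2\le CK\Big(\|B\|+\sqrt{\log K}\,\max_ib_i\Big)\le C'L\,\|B\|.
\end{equation}
Thus Theorem \ref{thm:main} contains \eqref{eq:JLPY} and its tail version. It removes the logarithm from them whenever $\max_ib_i\le\|B\|/\sqrt{\log K}$.

For $p>2$ we always have $\kappa_p\le C_pL^{1-2/p}$. Indeed, for $X=\inp{A_i}{x}$, splitting the expectation at $X^2=2pL^2$ gives
\[
\E|X|^p\le(2pL^2)^{p/2-1}+K^{-p}\,\E|X|^pe^{X^2/(2K^2)}\le C_pL^{p-2}.
\]
Taking $B=I_m$, we can therefore lower the factor $K^{p+2}$ of \cite{SW} to less than quadratic.

\begin{corollary}
Let $2\le p<\infty$, let $A$ be isotropic and sub-Gaussian with parameter $K$, and let $T$ be bounded. Then
\[
\E\sup_{x\in T}\big|\|Ax\|_p-\E\|Ax\|_p\big|\le C_p\big(K\sqrt{\log K}\big)^{2-2/p}\,[w(T)+\rad(T)].
\]
\end{corollary}

Section \ref{sec:lower} contains three lower bounds.
\begin{itemize}
\item For \emph{every} $B$ and every $K\ge4$, the factor $M_2$ in the tail bound is optimal up to an absolute constant (Proposition \ref{prop:sharp}).
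\item The range $2\le p<\infty$ cannot be enlarged. Even for independent entries bounded by $2$, inequality \eqref{eq:general} with $f=\|B\cdot\|_p$ can fail by a factor $m^{(2-p)/4}$ when $1\le p<2$, and by $m^{1/4}$ when $p=\infty$ (Proposition \ref{prop:range}). By \cite{SW}, there is no such threshold at $p=2$ for $B=I_m$ and i.i.d.\ entries.
\item Inequality \eqref{eq:general} fails for $m\times2$ matrices of i.i.d.\ signs (Proposition \ref{prop:signs}). So Vershynin's question has a negative answer, also in the i.i.d.\ form stated in \cite{SW}.
\end{itemize}
For $p>2$ we do not claim that the dependence on $K$ is optimal, and we do not track $C_p$.

As in \cite{Sch,LMPV,JLPY}, we prove that the deviation has sub-Gaussian increments and then apply the Majorizing Measure Theorem. For $p>2$ the difficulty starts with a single vector. Convex Lipschitz functions of independent sub-Gaussian variables do not concentrate in a dimension-free way; Huang and Tikhomirov \cite{HT} found the exact logarithmic loss. Our first tool shows that $\ell_p$ sums avoid this loss. We state it for variables in $\R^2$, because an increment involves two vectors.

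For $x=(x_1,\dots,x_m)\in(\R^2)^m$ write $(Bx)_k=\sum_iB_{ki}x_i\in\R^2$. With $B_k$ denoting the rows of $B$, put
\[
N(x):=\Big(\sum_k|(Bx)_k|^p\Big)^{1/p},\qquad\sigma:=\Big(\sum_k\|B_k\|_2^p\Big)^{1/p}.
\]

\begin{theorem}[Concentration of $\ell_p$ Sums]\label{thm:conc}
Let $2\le p<\infty$ and $0<\alpha\le1$. Let $H:\R^2\to\R$ be convex and differentiable, with
\begin{equation}\label{eq:H}
\nabla H(0)=0,\qquad|\nabla H(z)-\nabla H(z')|\le|z-z'|^\alpha(|z|+|z'|)^{p-1-\alpha}\quad\text{for all }z,z'.
\end{equation}
Let $X_1,\dots,X_m\in\R^2$ be independent with $\||X_i|\|_{\psi_2}\le K$, and put $F(x):=\sum_kH((Bx)_k)$. Fix any $S>0$ with $S\ge\E N(X)$ and let $\Lambda:=K\sqrt{\log(e+K\sigma/S)}\,\|B\|_{2\to p}$. Then for all $q\ge2$,
\[
\mom{F(X)-\E F(X)}{q}\le C_{p,\alpha}\,\Lambda\sqrt q\,(S+\Lambda\sqrt q)^{p-1}.
\]
\end{theorem}

The second tool gives the constant $M_2$.

\begin{theorem}[Refined Hanson-Wright Inequality]\label{thm:HW}
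Let $X\in\R^m$ have independent coordinates with $\E X_i^2=1$ and $\|X_i\|_{\psi_2}\le K$. If $\E X=0$ or $B$ is diagonal, then for all $q\ge2$,
\[
\mom{\|BX\|_2^2-\|B\|_F^2}{q}\le CM_2\sqrt q\,(\|B\|_F+M_2\sqrt q).
\]
\end{theorem}

\subsection*{Notations}
The symbol $\|\cdot\|_p$ is the $\ell_p$ norm, $\|Z\|_{L^q}=(\E|Z|^q)^{1/q}$, and $|\cdot|$ is the Euclidean norm on $\R$ or $\R^2$. We identify $(\R^2)^m$ with $\R^{2m}$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. The entrywise product is $\circ$. The constants $c,C$ are absolute, while the constant hidden in $\lesssim$ may depend on $p$ and $\alpha$. In all proofs we assume $B\ne0$.

\subsection*{Organization}
Theorems \ref{thm:conc} and \ref{thm:HW} are proved in Sections \ref{sec:conc} and \ref{sec:HW}. Section \ref{sec:main} derives Theorem \ref{thm:main} from them and gives the lower bounds. Section \ref{sec:app} has two applications and Section \ref{sec:concl} concludes. The classical results we use are stated in Appendix \ref{app:facts} as (F1)--(F6).

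\section{Concentration of $\ell_p$ Sums}\label{sec:conc}
Truncating the $X_i$ at a height $\tau$ and applying Talagrand's inequality costs a factor $\tau$. To discard the remainder one needs $\tau$ to grow with the dimension. Truncation at several heights is used in \cite{HT} for general convex functions. Here we reveal the $X_i$ roughly in order of size and linearize $F$ at each stage. The unrevealed variables are larger at each stage, but the gradient of the linearized function shrinks geometrically, so the total cost is that of the first stage.

\subsection*{Proof of Theorem \ref{thm:conc}}
Replacing $X$ by $X/K$ and $B$ by $KB$, we may assume $K=1$. Write $b=\|B\|_{2\to p}$. Treating the two components separately shows that $N(x)\le2b\|x\|_2$. By \eqref{eq:H} and H\"older's inequality,
\[
\inp{\nabla F(x)-\nabla F(y)}{h}\le N(x-y)^\alpha(N(x)+N(y))^{p-1-\alpha}N(h).
\]
Since $\nabla F(0)=0$, it follows that
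\begin{align}
\|\nabla F(x)-\nabla F(y)\|_2&\le2b\,N(x-y)^\alpha(N(x)+N(y))^{p-1-\alpha},\label{eq:grad}\\
|F(x)-F(y)|&\le N(x-y)(N(x)+N(y))^{p-1}.\label{eq:lip}
\end{align}

\step{Step 1: Concentration of conditional expectations}
The next lemma adapts the usual deduction of convex concentration from the convex distance inequality \cite{Tal95}. A conditional second moment replaces boundedness.

\begin{lemma}\label{lem:cond}
Let $(X_i,\omega_i)$, $i\le m$, be independent pairs, where $X_i\in\R^2$ has finite moments of all orders, $\omega_i$ takes values in a standard Borel space, and $\E[|X_i|^2\mid\omega_i]\le\tau^2$. Let $\Psi$ be convex with polynomial growth, and let $\nabla\Psi$ be a measurable choice of subgradient. Then for $q\ge2$,
\[
\mom{\E[\Psi(X)\mid\omega]-\E\Psi(X)}{q}\le C\tau\sqrt q\,\mom{\|\nabla\Psi(X)\|_2}{2q}.
\]
\end{lemma}

\begin{proof}
Let $h(\omega)=\E[\Psi(X)\mid\omega]$. The conditional law of $X$ given $\omega$ is a product law. For two values $\omega,\omega'$, couple $X$ and $X'$ with these conditional laws so that $X_i=X_i'$ whenever $\omega_i=\omega_i'$. Convexity and the Cauchy-Schwarz inequality give
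\[
h(\omega)-h(\omega')\le\E\inp{\nabla\Psi(X)}{X-X'}\le\sum_{i:\,\omega_i\ne\omega_i'}\beta_i(\omega),
\qquad\beta_i(\omega):=2\tau\,\E\big[|\nabla_i\Psi(X)|^2\mid\omega\big]^{1/2}.
\]
Let $\beta=(\sum_i\beta_i^2)^{1/2}$. By Jensen's inequality, $\|\beta\|_{L^{2q}}\le2\tau\mom{\|\nabla\Psi(X)\|_2}{2q}$.

Let $\mu$ be a median of $h$ and let $d$ be the convex distance of (F5). The last display gives $(h(\omega)-\mu)_+\le\beta(\omega)\,d(\omega,\{h\le\mu\})$. By (F5) and Cauchy-Schwarz,
\[
\|(h-\mu)_+\|_{L^q}\le C\sqrt q\,\|\beta\|_{L^{2q}}.
\]
For the lower tail we may assume $\E\beta>0$, as otherwise $h$ is almost surely constant. The event $\{h\ge\mu,\ \beta\le4\E\beta\}$ has probability at least $1/4$, and on it $d(\omega,\{h\le\mu-s\})\ge s/(4\E\beta)$. Hence (F5) gives
\[
\P(h\le\mu-s)\le4\exp\big(-s^2/(8\E\beta)^2\big),\qquad s>0.
\]
So $\|h-\mu\|_{L^q}\le C\sqrt q\,\|\beta\|_{L^{2q}}$. Finally, $\|h-\E h\|_{L^q}\le2\|h-\mu\|_{L^q}$.
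\end{proof}

\step{Step 2: Revealing the variables by size}
Let $\eta_i$ be i.i.d.\ standard exponential variables independent of $X$, and put $\theta_i=\max\{|X_i|^2,\eta_i\}$. Then
\begin{equation}\label{eq:theta}
e^{-t}\le\P(\theta_i>t)\le3e^{-t}.
\end{equation}
For $t\ge1$ let $\omega_i(t)=(X_i,\theta_i)$ if $\theta_i\le t$, and let $\omega_i(t)$ be a fixed blank symbol otherwise. If $s\le t$, then $\omega_i(s)$ is a function of $\omega_i(t)$.

We have $\E[e^{|X_i|^2}\mid\omega_i(t)]\le2e^t$. This is clear on $\{\theta_i\le t\}$. On the complement it follows from the lower bound in \eqref{eq:theta}, which is the reason for introducing $\eta_i$. By Jensen's inequality,
\begin{equation}\label{eq:condpsi}
\E\big[|X_i|^2\mid\omega_i(t)\big]\le2t,\qquad\E\big[e^{|X_i|^2/(3t)}\mid\omega_i(t)\big]\le2.
\end{equation}

\begin{lemma}\label{lem:rest}
For $t\ge1$ and $q\ge2$,
\[
\mom{N\big(X-\E[X\mid\omega(t)]\big)}{q}\lesssim e^{-t/(8p)}\sigma+b\sqrt q .
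\]
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to treat one of the two real components. Let $V_i$ be that component of $X_i\mathbf 1_{\{\theta_i>t\}}$. The same component of $X-\E[X\mid\omega(t)]$ is $W=V-\E[V\mid\omega(t)]$, whose coordinates are independent and mean zero. With independent signs $\varepsilon_i$, symmetrization (F2) and Jensen's inequality give
\[
\mom{\|BW\|_p}{q}\le2\mom{\|B(\varepsilon\circ W)\|_p}{q}\le4\mom{\|B(\varepsilon\circ V)\|_p}{q}.
\]
For $s>0$ we have $\P(|V_i|>s)\le\min\{3e^{-t},2e^{-s^2}\}\le3e^{-(t+s^2)/2}$.

Let $g_i$ be independent standard Gaussians and put $\zeta_i=2\,\sgn(g_i)(|g_i|-\sqrt t/2)_+$. Then $\P(|\zeta_i|>s)=\P(|g_i|>(\sqrt t+s)/2)$. Since $ce^{-a^2}\le\P(|g_i|>a)\le2e^{-a^2/2}$ for $a\ge0$,
\[
ce^{-(t+s^2)/2}\le\P(|\zeta_i|>s)\le2e^{-(t+s^2)/8}.
\]
By the lower bound and (F3), we may replace $\varepsilon\circ V$ by $\zeta$ at the cost of an absolute constant. The upper bound gives $\|\zeta_i\|_{L^p}\lesssim e^{-t/(8p)}$, so $\E\|B\zeta\|_p\lesssim e^{-t/(8p)}\sigma$ by (F2). The map $g\mapsto\|B\zeta\|_p$ is $2b$-Lipschitz, and (F4) finishes the proof.
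\end{proof}

\step{Step 3: Choosing the stages}
Fix $q\ge2$ and put $R=S+\Lambda\sqrt q$ and $r=2pq$. For $j\ge0$ define
\[
t_j=8p\big(j+\log(e+\sigma/S)\big),\qquad\E_j=\E[\,\cdot\mid\omega(t_j)],\qquad Y_j=\E_jX,\qquad a_j=\nabla F(Y_j).
\]
Also set $\E_{-1}=\E$ and $a_{-1}=0$. Note that $b\sqrt{t_j}\lesssim\Lambda\sqrt{j+1}$.

Let $J$ be the least $j\ge0$ with $e^{-j}S\le b\sqrt q$. Lemma \ref{lem:rest} bounds $\|N(X-Y_j)\|_{L^r}$ by a multiple of $e^{-j}S+b\sqrt q$. By minimality of $J$, we have $b\sqrt q\le e^{1-j}R$ for $0\le j\le J$. Therefore
\begin{equation}\label{eq:small}
\|N(X-Y_j)\|_{L^r}\lesssim e^{-j}R\quad(0\le j\le J),\qquad\|N(X-Y_J)\|_{L^r}\lesssim b\sqrt q.
\end{equation}
Next, $N(X)\le N(Y_0)+N(X-Y_0)\le\E_0N(X)+N(X-Y_0)$. Apply Lemma \ref{lem:cond} with $\Psi=N$ and $\tau^2=2t_0$, and use $\E N(X)\le S$ and \eqref{eq:small}. Together with Jensen's inequality this gives
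\begin{equation}\label{eq:size}
\|N(Y_j)\|_{L^r}\le\|N(X)\|_{L^r}\lesssim R.
\end{equation}
Insert \eqref{eq:small} and \eqref{eq:size} into \eqref{eq:grad}, with $y=0$ when $j=-1$. H\"older's inequality yields
\begin{equation}\label{eq:decay}
\mom{\|\nabla F(X)-a_j\|_2}{2q}\lesssim e^{-\alpha j}\,bR^{p-1}\qquad(-1\le j\le J).
\end{equation}

\step{Step 4: The martingale decomposition}
For $j\ge1$ we have $(\E_j-\E_{j-1})\inp{a_{j-1}}{X}=\inp{a_{j-1}}{Y_j-Y_{j-1}}$. Summing these linear terms by parts, we obtain
\begin{align*}
F(X)-\E F(X)={}&\big(F(X)-\E_JF(X)\big)+\sum_{j=0}^J(\E_j-\E_{j-1})\big[F(X)-\inp{a_{j-1}}{X}\big]\\
&+\sum_{j=0}^{J-1}\E_J\inp{a_j-a_{j-1}}{X-Y_j}.
\end{align*}
We estimate the three parts in $L^q$.
\begin{itemize}
\item The variable $F(Y_J)$ is a function of $\omega(t_J)$. So the first part has norm at most $2\|F(X)-F(Y_J)\|_{L^q}$, which is $\lesssim b\sqrt q\,R^{p-1}$ by \eqref{eq:lip}, \eqref{eq:small} and \eqref{eq:size}.

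\item For the $j$-th term of the first sum, condition on $\omega(t_{j-1})$, with no conditioning if $j=0$. The pairs $(X_i,\omega_i(t_j))$ remain independent, and $\Psi=F-\inp{a_{j-1}}{\cdot}$ becomes a fixed convex function. By \eqref{eq:condpsi}, Lemma \ref{lem:cond} applies with $\tau^2=2t_j$. Raise its conclusion to the power $q$ and average. By Jensen's inequality and \eqref{eq:decay}, the term has norm $\lesssim\sqrt{t_jq}\,e^{-\alpha j}\,bR^{p-1}$.

\item For the $j$-th term of the second sum, drop the contraction $\E_J$ and condition on $\omega(t_j)$. Then $a_j-a_{j-1}$ is fixed. The $m$ blocks of $X-Y_j$ are independent and mean zero, with $\psi_2$-norms at most $C\sqrt{t_j}$ by \eqref{eq:condpsi}. By (F1) and \eqref{eq:decay}, the term has norm at most
\[
C\sqrt{t_jq}\,\mom{\|a_j-a_{j-1}\|_2}{q}\lesssim\sqrt{t_jq}\,e^{-\alpha j}\,bR^{p-1}.
\]
\end{itemize}
Since $\sum_{j\ge0}b\sqrt{t_j}\,e^{-\alpha j}\lesssim\Lambda$, the total is $\lesssim\Lambda\sqrt q\,R^{p-1}$. This proves Theorem \ref{thm:conc}. \qed

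\section{Refined Hanson-Wright Inequality}\label{sec:HW}
We separate the diagonal and off-diagonal parts of the quadratic form, as in \cite{RV,JLPY}. In \cite{JLPY} both parts are bounded in terms of $L\|B\|$. We show that $K\|B\|$ suffices for the off-diagonal part, and we keep the individual weights in the diagonal part. Column norms play a similar separate role in Hanson-Wright inequalities for sparse vectors \cite{Zhou,HWZ}.

\subsection*{Proof of Theorem \ref{thm:HW}}
Write $M=M_2$ and $\sigma=\|B\|_F$. Let $Q=\|BX\|_2^2-\sigma^2$ and $D=\sum_ib_i^2(X_i^2-1)$.

\step{Step 1: One coordinate}
Let $|\theta|\le1/(2K^2)$. Since $\log y\le y-1$ and $\E X_i^2=1$,
\[
\log\E e^{\theta(X_i^2-1)}\le\E\big[e^{\theta X_i^2}-1-\theta X_i^2\big]\le\theta^2\,\E X_i^4e^{|\theta|X_i^2}.
\]
Following \cite{JLPY}, we split at a height of order $L^2$. The event $X_i^2\le4L^2$ contributes at most $4L^2e^{4|\theta|L^2}$ to the last expectation. On its complement,
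\[
e^{|\theta|X_i^2}\le e^{4|\theta|L^2}K^{-2}e^{X_i^2/(2K^2)}\qquad\text{and}\qquad X_i^4\le8K^4e^{X_i^2/(2K^2)},
\]
so the contribution is at most $16K^2e^{4|\theta|L^2}$. Hence
\begin{equation}\label{eq:bennett}
\log\E e^{\theta(X_i^2-1)}\le C\theta^2L^2e^{4|\theta|L^2}.
\end{equation}

\step{Step 2: The diagonal sum}
Let $|s|\le1/(8M^2)$ and $y_i=L^2b_i^2/M^2$. As $M\ge Kb_i$, we may take $\theta=sb_i^2$ in \eqref{eq:bennett}. Using $y\le e^{y/2}$ and then $M\ge\lambda(B,K)$, we get
\[
\log\E e^{sD}\le Cs^2M^2\sum_ib_i^2y_ie^{y_i/2}\le Cs^2M^2\sum_ib_i^2e^{y_i}\le Cs^2M^2(2\sigma^2+M^2).
\]
Chernoff's bound gives $\P\big(|D|>CM(\sigma+M)\sqrt t+CM^2t\big)\le2e^{-t}$ for $t\ge0$. Thus $\|D\|_{L^q}\le CM\sqrt q\,(\sigma+M\sqrt q)$. If $B$ is diagonal, then $Q=D$ and we are done.

\step{Step 3: The off-diagonal sum}
Assume $\E X=0$. We bound $Q$ in terms of itself, a device used in \cite{KMR,PV}. Let $X'$ be an independent copy of $X$. By decoupling (F6), and then (F1) conditionally on $X$,
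\[
\|Q-D\|_{L^q}\le4\mom{\inp{B^TBX}{X'}}{q}\le CK\|B\|\sqrt q\,\mom{\|BX\|_2}{q}\le CM\sqrt q\,\big(\sigma+\|Q\|_{L^q}^{1/2}\big).
\]
The right side is at most $CM\sqrt q\,\sigma+C'M^2q+\frac12\|Q\|_{L^q}$. Since $\|Q\|_{L^q}$ is finite, adding the bound of Step 2 and rearranging proves the theorem. \qed

\section{Sub-Gaussian Matrices on Sets}\label{sec:main}
In Sections \ref{sec:vec}--\ref{sec:proof}, the objects $p,A,B$ are as in Theorem \ref{thm:main}. Put $\kappa=\kappa_p\ge1$ and $\Lambda=M_p/\kappa$. Thus $\Lambda=M_2$ if $p=2$, and $\Lambda=L\|B\|_{2\to p}$ if $p>2$. Define
\[
f(x):=\|BAx\|_p,\qquad G(x,v):=\sum_k|(BAx)_k|^{p-2}(BAx)_k\,(BAv)_k .
\]
Then $pG(x,v)$ is the derivative of $f^p$ at $x$ in the direction $v$.

\subsection{Concentration of Random Vectors}\label{sec:vec}
The summands of $G$ are not convex. The following substitute for polarization, proved in Appendix \ref{app:dc}, lets us apply Theorem \ref{thm:conc} to them.

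\begin{lemma}\label{lem:dc}
Let $p>2$ and $\alpha=\min\{1,p-2\}$. There are convex differentiable functions $H_\pm$ on $\R^2$ such that $|s|^{p-2}st=H_+(s,t)-H_-(s,t)$ and $H_\pm/C_p$ satisfy \eqref{eq:H}.
\end{lemma}

\begin{lemma}\label{lem:two}
Let $x,v\in\S^{n-1}$ and $q\ge2$. Then
\begin{gather}
\sigma\le S(x)\lesssim\kappa\sigma,\label{eq:S}\\
\mom{f(x)^p-S(x)^p}{q}\lesssim\Lambda\sqrt q\,(S(x)+\Lambda\sqrt q)^{p-1},\label{eq:f}\\
\mom{G(x,v)-\E G(x,v)}{q}\lesssim\kappa\Lambda\sqrt q\,(S(x)+\Lambda\sqrt q)^{p-1}.\label{eq:G}
\end{gather}
\end{lemma}

\begin{proof}
Under either assumption of Theorem \ref{thm:main} we have $\E(BAx)_k^2=\|B_k\|_2^2$. Since $p\ge2$, this gives $S(x)\ge\sigma$. The upper bound in \eqref{eq:S} is immediate if $B$ is diagonal, and follows from (F2) if $\E A=0$.

For $p=2$, estimate \eqref{eq:f} is Theorem \ref{thm:HW}. Estimate \eqref{eq:G} follows from it by homogeneity, because $4G(x,v)=f(x+v)^2-f(x-v)^2$ and $\|x\pm v\|_2\le2$.

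For $p>2$, take $X_i=(\inp{A_i}{x},\inp{A_i}{v}/\kappa)$. Then $\||X_i|\|_{\psi_2}\le2K$, and \eqref{eq:S} gives
\[
\E N(X)\le S(x)+S(v)/\kappa\le C_pS(x).
\]
Use Theorem \ref{thm:conc} with $S=C_pS(x)\ge\sigma$. The parameter it calls $\Lambda$ is then at most $2K\sqrt{\log(e+2K)}\,\|B\|_{2\to p}\le CL\|B\|_{2\to p}$. The function $H(s,t)=|s|^p/C_p$ satisfies \eqref{eq:H} and gives \eqref{eq:f}. The functions $H_\pm/C_p$ give the same bound for $G(x,v)/\kappa$, which is \eqref{eq:G}.
\end{proof}

\subsection{Sub-Gaussian Increments Lemma}

\begin{lemma}\label{lem:inc}
The process $Z_x:=f(x)-S(x)$ satisfies $\|Z_x-Z_y\|_{\psi_2}\lesssim M_p\|x-y\|_2$ for all $x,y\in\R^n$.
\end{lemma}

\begin{proof}
We bound the directional derivatives of $Z$ and integrate them along a segment.

\step{Step 1: Derivatives on the unit sphere}
Let $x,v\in\S^{n-1}$, and abbreviate $G=G(x,v)$ and $S=S(x)$. Put $\Gamma=G/f(x)^{p-1}$, with $\Gamma=0$ if $f(x)=0$. Define
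\[
D(x,v):=\Gamma-\frac{\E G}{S^{p-1}}=\frac{G-\E G}{S^{p-1}}+\Gamma\Big(1-\frac{f(x)^{p-1}}{S^{p-1}}\Big).
\]
H\"older's inequality gives $|\Gamma|\le f(v)$ and $|\E G|\le S^{p-1}S(v)$. Fix $q\ge2$. By \eqref{eq:S} we have $S(v)\lesssim\kappa S$, and then \eqref{eq:f} gives
\[
\|f(v)\|_{L^{2q}}\le\|f(v)^p\|_{L^{2q}}^{1/p}\lesssim S(v)+\Lambda\sqrt q\lesssim\kappa S+\Lambda\sqrt q.
\]
\begin{itemize}
\item If $\Lambda\sqrt q\ge S$, the bound $|D(x,v)|\le f(v)+S(v)$ shows that $\|D(x,v)\|_{L^q}\lesssim\kappa\Lambda\sqrt q$.
\item If $\Lambda\sqrt q<S$, use the second expression for $D$ and the inequality $|1-a^{p-1}|\le|1-a^p|$ for $a\ge0$. By \eqref{eq:G}, Cauchy-Schwarz and \eqref{eq:f},
\[
\|D(x,v)\|_{L^q}\lesssim\kappa\Lambda\sqrt q+\|f(v)\|_{L^{2q}}\,\frac{\|f(x)^p-S^p\|_{L^{2q}}}{S^p}\lesssim\kappa\Lambda\sqrt q.
\]
\end{itemize}
So $\|D(x,v)\|_{L^q}\lesssim M_p\sqrt q$ in both cases.

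\step{Step 2: Arbitrary $x$ and $y$}
For $x\ne y$ put $v=(x-y)/\|x-y\|_2$ and $z_t=y+tv$. The functions $t\mapsto f(z_t)$ and $t\mapsto S(z_t)$ are Lipschitz. Both $f$ and $S$ are positively homogeneous of degree one, so the derivative of $Z_{z_t}$ is $D(z_t/\|z_t\|_2,v)$ for all but finitely many $t$. Hence
\[
Z_x-Z_y=\int_0^{\|x-y\|_2}D(z_t/\|z_t\|_2,v)\,dt.
\]
Minkowski's inequality gives $\|Z_x-Z_y\|_{L^q}\lesssim M_p\sqrt q\,\|x-y\|_2$ for all $q\ge2$. Now apply (F1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We use Talagrand's theorem in the form given in \cite{LMPV} and \cite[Theorem 4.4]{JLPY}; the tail bound is in \cite{Dir}.

\begin{theorem}[Majorizing Measure Theorem]\label{thm:MM}
Suppose that $\|Z_x-Z_y\|_{\psi_2}\le M\|x-y\|_2$ on a bounded set $T\subset\R^n$. Then $\E\sup_{x,y\in T}|Z_x-Z_y|\le CMw(T)$. For $u\ge1$, the supremum is at most $CM[w(T)+u\cdot\mathrm{diam}(T)]$ with probability at least $1-e^{-u^2}$.
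\end{theorem}

Fix $y\in T$, so that $\sup_{x\in T}|Z_x|\le|Z_y|+\sup_{x\in T}|Z_x-Z_y|$. Lemma \ref{lem:inc} and Theorem \ref{thm:MM} control the second term. Since $Z_0=0$, the lemma also gives $\|Z_y\|_{\psi_2}\lesssim M_p\,\rad(T)$. Hence $\E|Z_y|\lesssim M_p\,\rad(T)$, and $|Z_y|\lesssim uM_p\,\rad(T)$ with probability at least $1-2e^{-u^2}$. This proves the expectation bound, and the tail bound for $u\ge1$. For $u<1$ the tail bound is vacuous.

Finally, $|\E f(x)-S(x)|\le\E|Z_x|\lesssim M_p\,\rad(T)$ on $T$, so the two centerings are interchangeable. \qed

\subsection{Examples for Lower Bounds}\label{sec:lower}
For $n=1$ and $T=\{1\}$, a tail bound as in Theorem \ref{thm:main} bounds the $\psi_2$-norm of a single deviation. The first proposition therefore shows that $M_2$ cannot be reduced for any $B$. The second law in its proof is the one used for $B=I_m$ in \cite[Proposition 4.5]{JLPY}.

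\begin{prop}\label{prop:sharp}
For every $B\in\R^{l\times m}$ and $K\ge4$ there is $X\in\R^m$ with i.i.d.\ symmetric coordinates, $\E X_i^2=1$ and $\|X_i\|_{\psi_2}\le K$, such that
\[
\big\|\,\|BX\|_2-\|B\|_F\,\big\|_{\psi_2}\ge\tfrac1{10}\big(K\|B\|+\lambda(B,K)\big).
\]
\end{prop}

\begin{proof}
Write $\sigma=\|B\|_F$ and $Z=\|BX\|_2-\sigma$. Consider the two laws
\[
\text{(i)}\ X_i=\tfrac K2\delta_ig_i,\ \ \delta_i\sim\mathbf{Bernoulli}(4/K^2);\qquad
\text{(ii)}\ X_i=L\delta_i\varepsilon_i,\ \ \delta_i\sim\mathbf{Bernoulli}(L^{-2}),
\]
where the $g_i$ are standard Gaussian, the $\varepsilon_i$ are signs, and all variables are independent. Both laws have variance one. Both have $\psi_2$-norm at most $K$: in (i) because $\|g_i\|_{\psi_2}<2$, and in (ii) because $\E e^{X_i^2/K^2}\le1+K/L^2\le2$. Let $\Delta$ be twice the larger of the two values of $\|Z\|_{\psi_2}$. It suffices to prove that $K\|B\|\le\Delta$ and $\lambda(B,K)\le4\Delta$.

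Under (i), all $\delta_i$ equal $1$ with positive probability. On this event $\|BX\|_2$ dominates the modulus of a centered Gaussian with standard deviation $K\|B\|/2$. So $\E e^{Z^2/t^2}=\infty$ for $t<K\|B\|/\sqrt2$, and therefore $\Delta\ge K\|B\|$.

Under (ii), put $s=1/(2\Delta^2)$ and $y_i=sL^2b_i^2$. Jensen's inequality in the signs and the bound $\|BX\|_2^2\le2\sigma^2+2Z^2$ give
\[
\prod_i\Big(1+\frac{e^{y_i}-1}{L^2}\Big)=\E e^{s\sum_ib_i^2X_i^2}\le\E e^{s\|BX\|_2^2}\le2e^{2s\sigma^2}.
\]
Since $\Delta\ge Kb_i$, we have $y_i\le\frac12\log K$, so $(e^{y_i}-1)/L^2\le1$. Take logarithms, and use $\log(1+z)\ge z/2$ on $[0,1]$ and $e^y-1\ge ye^{y/2}$ for $y\ge 0$. The result is
\[
\sum_ib_i^2\exp\big(L^2b_i^2/(4\Delta^2)\big)\le4\sigma^2+4\Delta^2.
\]
By convexity $e^{z/4}\le\frac34+\frac14e^z$. Hence $\sum_ib_i^2\exp(L^2b_i^2/(4\Delta)^2)\le2\sigma^2+\Delta^2$, which gives $\lambda(B,K)\le4\Delta$.
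\end{proof}

The next two examples have independent bounded entries, and each vector in $T$ has two nonzero coordinates. For each fixed $x\in T$, Talagrand's convex concentration inequality then bounds the deviation at the Gaussian scale. So the failure comes from the supremum, and differs from the one-vector obstruction studied in \cite{HT}.

\begin{prop}\label{prop:range}
Let $1\le p<2$. For arbitrarily large $m$ there are a matrix $B\ne0$, a finite set $T$ with $w(T)+\rad(T)\le3$, and a matrix $A$ with $m$ rows and independent mean zero, variance one entries bounded by $2$, such that
\[
\E\sup_{x\in T}\big|\|BAx\|_p-\E\|BAx\|_p\big|\ge c_p\,m^{(2-p)/4}\,\|B\|_{2\to p}.
\]
Here $c_p>0$ depends only on $p$, and the same holds with the centering $S(x)$. For $p=\infty$ the displayed bound holds with $m^{1/4}$ in place of $m^{(2-p)/4}$.
\end{prop}

\begin{proof}
Let $d$ be large and $\delta=d^{-1/2}$. Index the rows of $A$ by pairs $(j,k)$ with $1\le j\le d$ and $0\le k\le d$, so that $m=d(d+1)$. Index the columns by $0$ and by the vectors $s\in\{-1,1\}^d$. With all variables independent, set
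\[
A_{(j,0),0}=\rho_j,\qquad A_{(j,k),0}=\zeta_{jk}\quad(k\ge1),\qquad A_{(j,k),s}=s_j\xi_{jks}\quad(k\ge0).
\]
The $\rho_j$ are random signs. Each $\zeta$ equals $0$ with probability $1/2$ and $\pm\sqrt2$ with probability $1/4$ each. Each $\xi$ equals $2$ with probability $1/5$ and $-1/2$ otherwise. Define
\[
(By)_{jk}=y_{jk}+\delta y_{j0}\quad(1\le j,k\le d),\qquad T=\{x_s:=e_0+\delta e_s\ :\ s\in\{-1,1\}^d\}.
\]
Then $\|B\|\le1+\delta\sqrt d=2$, so $\|B\|_{2\to p}\le2d^{2/p-1}$. Also $w(T)\le\delta\sqrt{2d\log2}$ and $\rad(T)\le\sqrt2$. We have
\[
s_j(BAx_s)_{jk}=s_j\zeta_{jk}+\delta\big(\xi_{jks}+s_j\rho_j+\delta\xi_{j0s}\big).
\]
As $\zeta$ and $\rho$ are symmetric, the law of $f_s:=\|BAx_s\|_p$ does not depend on $s$. So both centerings are constant on $T$, and the supremum is at least $\frac12|f_{-\rho}-f_\rho|$.

Conditioning on $\rho$, we find, with independent $\zeta,\xi,\xi'$,
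\[
\E f_{\pm\rho}^p=d^2\,\E|\zeta+\delta(\xi\pm1+\delta\xi')|^p=\frac{d^2}2\Big(2^{p/2}+\delta^p\,\E|\xi\pm1|^p+O(\delta^2)\Big).
\]
The term of order $\delta^p$ comes from $\zeta=0$, with an error $O(\delta^{p+1})$. The first-order Taylor terms at $\zeta=\sqrt2$ and $\zeta=-\sqrt2$ cancel. Since $p<2$,
\[
\E|\xi-1|^p-\E|\xi+1|^p=\tfrac15(3^p-1)(2^{2-p}-1)>0.
\]
Thus $\E(f_{-\rho}^p-f_\rho^p)\ge c_pd^2\delta^p$ for large $d$. Every coordinate of $BAx_s$ has modulus at most $7$, so $f_s\le7d^{2/p}$. The mean value theorem now gives
\[
\E|f_{-\rho}-f_\rho|\ge c_p'\,d^{2/p}\delta^p\ge\tfrac12c_p'\,d^{1-p/2}\,\|B\|_{2\to p}.
\]
This proves the claim for $p<2$. For $p=\infty$, take the example for $p=1$ and replace $B$ by $UB$, where the rows of $U$ are all the sign vectors. Then $\|UBy\|_\infty=\|By\|_1$ for all $y$.
\end{proof}

\begin{prop}\label{prop:signs}
For every $R>0$ there are $m$, a seminorm $f\le\|\cdot\|_2$ on $\R^m$ and a finite set $T\subset\S^1$ such that the $m\times2$ matrix $A$ of i.i.d.\ signs satisfies
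\[
\E\sup_{x\in T}|f(Ax)-\E f(Ax)|\ge R.
\]
\end{prop}

\begin{proof}
Fix distinct angles $\theta_1,\dots,\theta_d\in[\pi/8,\pi/6]$ and let $T$ consist of the points $x_j=(\cos\theta_j,\sin\theta_j)$. Each coordinate of $Ax_j$ has modulus $a_j^+$ or $a_j^-$ with equal probability, where $a_j^\pm=\cos\theta_j\pm\sin\theta_j$. The ratios $a_j^+/a_j^-$ are distinct and larger than $1$.

Let $m=dk$ and split $y\in\R^m$ into blocks $y^{(1)},\dots,y^{(d)}\in\R^k$. Let $V_j\subset\R^k$ be the set of vectors whose coordinates have moduli in $\{a_j^+,a_j^-\}$, each modulus occurring at least $k/3$ times. Define
\[
f(y)=\max_{j\le d}\ \max_{z\in V_j}\frac{|\inp{y^{(j)}}{z}|}{\|z\|_2}.
\]

Let $y\in V_i$ and $z\in V_j$ with $i\ne j$. There are $a,a'\in\{a_j^+,a_j^-\}$ such that the pair $(|y_t|,|z_t|)$ equals $(a_i^+,a)$ for at least $k/6$ indices $t$, and equals $(a_i^-,a')$ for at least $k/6$ indices. The vectors $(a_i^+,a_i^-)$ and $(a,a')$ are not parallel. So the squared distance from $(|y_t|)_t$ to the line spanned by $(|z_t|)_t$ is at least a fixed positive multiple of $k$, whereas $\|y\|_2^2\le2k$. Hence there is $\gamma\in(0,1)$, depending only on the angles, with
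\[
|\inp yz|\le(1-\gamma)\|y\|_2\|z\|_2.
\]

Now let $k\to\infty$. By Hoeffding's inequality, outside an event of exponentially small probability, for each $i$ all blocks of $Ax_i$ lie in $V_i$ and have norms between $(1-\gamma/2)\sqrt k$ and $(1+\gamma/2)\sqrt k$. In that case
\[
f(Ax_i)=\|(Ax_i)^{(i)}\|_2\qquad\text{for all }i.
\]
Since $f(Ax_i)\le\sqrt{2m}$, the exceptional event contributes $o(1)$ to the expectations.

The variables $\|(Ax_i)^{(i)}\|_2$ are independent, and the square of the $i$-th one is $k$ plus $\sin2\theta_i$ times a sum of $k$ independent signs. So the variables $\|(Ax_i)^{(i)}\|_2-\sqrt k$ are bounded in $L^2$ and converge in law to independent centered Gaussians with variances $\frac14\sin^22\theta_i\ge\frac18$. It follows that $\E f(Ax_i)-\sqrt k\to0$ and
\[
\liminf_{k\to\infty}\E\max_{i\le d}|f(Ax_i)-\E f(Ax_i)|\ge c\sqrt{\log d}.
\]
Choose $d$ large and then $k$ large.
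\end{proof}

\section{Applications}\label{sec:app}
In this section $A$ is mean zero, isotropic and sub-Gaussian with parameter $K$, and $T\subset\S^{n-1}$.

\subsection{Almost Isometric Embeddings into $\ell_p$}
For $p>2$ and $B=I_m$, the centering $S(x)$ can vary by a constant factor on the sphere, as it does for sign matrices. Accordingly, the embeddings in \cite{SW} have constant distortion. A matrix $B$ with flat rows removes this effect. Let $\gamma_p$ be the $L^p$ norm of a standard Gaussian variable $g$.

\begin{corollary}
Let $2<p<\infty$, and suppose that $B\ne0$ satisfies $|B_{ki}|\le\mu\|B_k\|_2$ for all $k,i$. With probability at least $1-3e^{-u^2}$,
\[
\sup_{x\in T}\Big|\frac{\|BAx\|_p}{\gamma_p\sigma}-1\Big|\lesssim\frac{M_p}{\sigma}\,[w(T)+u]+K^{p+3/2}\sqrt\mu .
\]
\end{corollary}

\begin{proof}
For $x\in T$ and a nonzero row $B_k$, let $Y=(BAx)_k/\|B_k\|_2$. The quantity $|\P(|Y|>t)-\P(|g|>t)|$ is at most $CK^3\mu$ by the Berry-Esseen theorem, and at most $2e^{-ct^2/K^2}$ by (F1). Integrating the geometric mean of these bounds against $pt^{p-1}dt$ gives $|\E|Y|^p-\gamma_p^p|\lesssim K^{p+3/2}\sqrt\mu$. Summing over $k$ and using $|a-1|\le|a^p-1|$, we get $|S(x)/(\gamma_p\sigma)-1|\lesssim K^{p+3/2}\sqrt\mu$. Now apply Theorem \ref{thm:main}.
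\end{proof}

For example, if $B$ consists of $l$ rows of a normalized Hadamard matrix, then $\|B\|_{2\to p}=1$, $\sigma=l^{1/p}$ and $\mu=m^{-1/2}$. The error is at most $\delta$ once $l\ge C_{p,K}((w(T)+u)/\delta)^p$ and $m\ge\max\{l,C_{p,K}\delta^{-4}\}$.

\subsection{Incoherent Projections}
Let $P$ be an orthogonal projection of rank $r$ whose diagonal entries are at most $1/\log K$. For $B=P$ we have $b_i^2=P_{ii}$, so $M_2\le CK$ by \eqref{eq:M2}. Theorem \ref{thm:main} then shows that
\[
r\ge CK^2\delta^{-2}\,[w(T)+u]^2\qquad\text{implies}\qquad\sup_{x\in T}\big|r^{-1/2}\|PAx\|_2-1\big|\le\delta
\]
with probability at least $1-3e^{-u^2}$. The bound of \cite{JLPY} requires $K^2\log K$ in place of $K^2$. Linear dependence on $K$ was obtained in \cite{PV} by normalizing the columns of $A$. Here it comes from a fixed linear map, and the entries within a row of $A$ may be dependent.

\section{Conclusion}\label{sec:concl}
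For mean zero, isotropic, sub-Gaussian matrices, a dimension-free deviation inequality for $\|BAx\|_p$ holds for all $B$ and $T$ exactly when $2\le p<\infty$. At $p=2$ the best constant in the tail bound has order $K\|B\|+\lambda(B,K)$ for each $B$. Two questions remain. One is the optimal dependence on $K$ and $p$ when $p>2$. The other is whether the inequality holds for $1\le p<2$ when the rows are identically distributed, since the rows in Proposition \ref{prop:range} are not.

\appendix
\section{Standard Inequalities}\label{app:facts}
Below, $q\ge2$ and $\varepsilon$ is a vector of independent signs.
\begin{itemize}
\item[(F1)] The norm $\|Z\|_{\psi_2}$ is equivalent, up to absolute constants, to $\sup_{q\ge2}\|Z\|_{L^q}/\sqrt q$, and $\P(|Z|>t)\le2\exp(-t^2/\|Z\|_{\psi_2}^2)$. For independent mean zero $Z_i$ we have $\|\sum_iZ_i\|_{\psi_2}^2\le C\sum_i\|Z_i\|_{\psi_2}^2$. See \cite[Sections 2.5 and 2.6]{Ver}.

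\item[(F2)] If $\xi\in\R^m$ has independent mean zero coordinates and $f$ is a seminorm, then $\|f(\xi)\|_{L^q}\le2\|f(\varepsilon\circ\xi)\|_{L^q}$ \cite[Lemma 6.3]{LT}. Apply this to each row of $B$, followed by Khintchine's inequality and the triangle inequality in $L^{p/2}$. For $p\ge2$ this gives
\[
(\E\|B\xi\|_p^p)^{1/p}\le C\sqrt p\,\sigma\max_i\|\xi_i\|_{L^p}.
\]

\item[(F3)] Let $\xi,\zeta\in\R^m$ each have independent symmetric coordinates. Suppose that $\P(|\xi_i|>s)\le a\,\P(|\zeta_i|>s)$ for all $i$ and $s>0$, where $a\ge1$. Then $\|f(\xi)\|_{L^q}\le a\|f(\zeta)\|_{L^q}$ for every seminorm $f$ \cite[Lemma 4.6]{LT}.

\item[(F4)] If $g$ is a standard Gaussian vector and $h$ is $b$-Lipschitz, then $\|h(g)-\E h(g)\|_{L^q}\le Cb\sqrt q$ \cite[Theorem 5.2.2]{Ver}.

\item[(F5)] On a product probability space, let
\[
d(\omega,E)=\sup_{\beta\ge0,\ \|\beta\|_2\le1}\ \inf_{\omega'\in E}\ \sum_{i:\,\omega_i\ne\omega_i'}\beta_i.
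\]
Then $\P(E)\,\E\exp(d(\omega,E)^2/4)\le1$ for every nonempty event $E$ \cite[Section 4.1]{Tal95}.

\item[(F6)] Let $X$ have independent mean zero coordinates and let $X'$ be an independent copy. Then $\|\sum_{i\ne j}c_{ij}X_iX_j\|_{L^q}\le4\|\sum_{i,j}c_{ij}X_iX_j'\|_{L^q}$ for every matrix $(c_{ij})$ \cite[Theorem 6.1.1 and Remark 6.1.3]{Ver}.
\end{itemize}

\section{Proof of Lemma \ref{lem:dc}}\label{app:dc}
Write $r=\sqrt{s^2+t^2}$ and $h_\pm=\frac12(r\pm\sgn(s)\,t)\ge0$. Define
\[
H_\pm(s,t)=|s|^{p-1}h_\pm(s,t)+2r^p.
\]
Then $H_+-H_-=|s|^{p-2}st$. Since $p>2$, both functions are $C^1$ on $\R^2$, with zero gradient at the origin.

For $s\ne0$ we have $|\nabla h_\pm|\le1$ and $\|\nabla^2h_\pm\|\le1/(2r)$. So the Hessian of $|s|^{p-1}h_\pm$ is the sum of the positive semidefinite matrix $(p-1)(p-2)|s|^{p-3}h_\pm\,e_1e_1^T$ and a matrix of norm at most
\[
2(p-1)|s|^{p-2}+\frac{|s|^{p-1}}{2r}\le2p\,r^{p-2}.
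\]
The Hessian of $2r^p$ is at least $2p\,r^{p-2}I$. Hence $\nabla^2H_\pm$ is positive semidefinite off the line $s=0$. Being $C^1$, the functions $H_\pm$ are convex along every other line, and by continuity they are convex on $\R^2$.

It remains to check \eqref{eq:H}. Both sides are homogeneous of degree $p-1$, so we may assume $|z|+|z'|=1$. If $|z-z'|>1/2$, it suffices that $\nabla H_\pm$ is bounded on the unit disc. Otherwise both points lie in the annulus $1/4\le r\le1$. There, each component of $\nabla H_\pm$ is a finite sum of smooth functions multiplied by one of
\[
1,\qquad|s|^{p-2},\qquad\sgn(s)|s|^{p-2},\qquad|s|^{p-1},\qquad\sgn(s)|s|^{p-1}.
\]
Each of these is $\alpha$-H\"older on $[-1,1]$. This proves \eqref{eq:H} for $H_\pm/C_p$. \qed

\end{document}
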